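# The optimal taper for transmon junction wires: exact solution and a sharp lower bound on surface loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wires joining a Josephson junction to its capacitor are an important source of surface loss, and tapering them is known to help. Here the best taper is determined among all planar wires with the usual two mirror symmetries. The loss of a linear taper is found in closed form for every angle. Its leading coefficient is smallest when the complete elliptic integrals obey $\mathsf K=2\mathsf E$, at slope $0.459$. A force balance then proves that no curved, stepped or necked wire has a smaller coefficient per e-fold of length. For smooth wires of length $R$ and film thickness $t$, the least possible surface integral is $0.1224\ln^2(R/t)$ to leading order.

---

Energy relaxation is one of the main limits on the gate fidelity of superconducting qubits. In a well-shielded transmon, much of it comes from amorphous layers a few nanometers thick on the metal and substrate. Enlarging the capacitor dilutes the field in these layers. The junction, however, stays about 100 nm in size, so its wires must bridge several decades in length and their share of the loss grows.

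Surface loss has been computed with finite elements [1,2] and conformal maps [3]. Martinis [4] gave formulas that include the film thickness and showed that a linear taper loses much less than a straight wire. He treated each section of wire as a flat coax, with a field fitted to numerics for slopes below 0.4, and optimized within that approximation. Eun et al. [5] searched a four-parameter family of splines and reported that a neck lowers the loss by a further 6%. Recently Yaker and Dirnegger [6] expressed surface loss through the change in capacitance when the edges are displaced, and obtained a floor set by the overall size of the layout. These works leave open how small the loss of a wire can be when its shape is unrestricted.

Here this question is answered to leading order in the wire length. The edge fields of a wire extending from radius $r_0$ to $R$ are measured by a dimensionless integral $J$, which multiplies the leading logarithm in all three participation ratios. Every wire with two mirror symmetries is shown to obey

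$$
J\ \ge\ j_*\,[\ln(R/r_0)-N_0],\qquad j_*=0.2449,
\tag{1}
$$

where $N_0$ is a pure number independent of the design. The constant $j_*$ is attained by a bow-tie of half-angle $24.6^\circ$.

The proof uses the electrostatic force on the metal edges. This force is a lower bound for $J$, and by symmetry it is a convex function of the potential. An optimization over shapes thus becomes a convex problem, which can be solved exactly. No simulations are used, and the numbers quoted come from tabulated elliptic integrals.

## Wire Model and Participation Ratios

The film lies in the plane $z=0$ on a substrate of dielectric constant $\epsilon_s$. The junction is at the origin and the wires run along $\pm x$. The wire region is the spherical shell $r_0<r<R$, which contains only film, substrate and vacuum. Its length is measured by

$$N=\ln(R/r_0).$$

The two terminals have potential $\pm V/2$. Every other conductor is neutral or tied to a terminal, so the maximum principle gives $|\phi|\le V/2$ everywhere.

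As in Ref. [4], the field is solved for zero film thickness, and the thickness $t$ enters as a cutoff. At distance $\rho$ from an edge, and angle $\vartheta$ from the bare substrate,

$$
|\phi-\phi_{\rm metal}|\simeq 2\kappa\sqrt\rho\,\cos(\vartheta/2),\qquad |E|\simeq\kappa/\sqrt\rho ,
\tag{2}
$$

where the amplitude $\kappa$ varies along the edge. Define

$$
J=\frac1{V^2}\int\kappa^2\,ds,\qquad
M_i=\frac1{V^2}\int_{i,\ \rho>t/2}|E|^2\,dA+c_iJ .
\tag{3}
$$

The first integral runs over all edges in the shell. The second runs over the metal-air (MA), metal-substrate (MS) or substrate-air (SA) interface in the shell. Reference [4] gives corner constants $c_i=5.0$ for the metal and $1.6$ for the substrate, and their values do not affect the bounds below.

Write the qubit capacitance as $C=\epsilon_0L$. For layers of thickness $t_i$ and dielectric constant $\epsilon_i$, the participation ratios are [1,4]

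$$
p_{\rm MA}=\frac1{\epsilon_{\rm MA}}\frac{t_{\rm MA}}LM_{\rm MA},\qquad
p_{\rm MS}=\frac{\epsilon_s^2}{\epsilon_{\rm MS}}\frac{t_{\rm MS}}LM_{\rm MS},\qquad
p_{\rm SA}=\epsilon_{\rm SA}\frac{t_{\rm SA}}LM_{\rm SA}.
\tag{4}
$$

For a fixed pattern, each $M_i$ grows as $J\ln(1/t)$ when $t\to0$. The same integral gives the change in capacitance when the edges advance by a distance $b$, namely $\partial C/\partial b=\pi\epsilon_0(1+\epsilon_s)J$ [6].

## Differential Bow-Tie Wires

A linear taper of slope $S=\tan\alpha$ is a pair of opposite wedges of half-angle $\alpha$. Its field is known from antenna theory [7], and is derived here in the form needed later.

Let $k=\cos\alpha$ and $k'=\sin\alpha$. Write $\mathsf K=K(k)$, $\mathsf K'=K(k')$ and $\mathsf E=E(k)$ for the complete elliptic integrals. Jacobi functions have modulus $k$ unless marked otherwise. The octant $x,y,z>0$ of the unit sphere has conical coordinates

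$$
x={\rm sn}\,\xi\;{\rm dn}(\eta,k'),\qquad
y={\rm dn}\,\xi\;{\rm sn}(\eta,k'),\qquad
z={\rm cn}\,\xi\;{\rm cn}(\eta,k'),
$$

with the conformal metric

$$
dl^2=[k^2{\rm cn}^2\xi+k'^2{\rm cn}^2(\eta,k')]\,(d\xi^2+d\eta^2).
\tag{5}
$$

The octant becomes the rectangle $0<\xi<\mathsf K$, $0<\eta<\mathsf K'$. Its left side is the plane $x=0$, its bottom is the plane $y=0$, its right side is the metal, and its top is the bare substrate. The potential is therefore

$$\phi=(V/2)\,u_0,\qquad u_0=\xi/\mathsf K,$$

continued oddly in $x$ and evenly in $y$ and $z$. This holds for any $\epsilon_s$, since no flux crosses the bare substrate.

At polar angle $\theta$ in the film plane, Eq. (5) gives

$$
|E|^2=\frac{V^2}{4\mathsf K^2r^2\,|\sin^2\theta-\sin^2\alpha|}.
$$

Each of the four edges has $\kappa^2=V^2/(4\mathsf K^2r\sin2\alpha)$. The angular integral has antiderivative $\ln|\sin(\alpha+\theta)/\sin(\alpha-\theta)|/\sin2\alpha$, up to sign. Dropping terms of order $t/r_0$, all three interfaces give

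$$
J=j(\alpha)N,\qquad M_i=j(\alpha)N\Lambda_i,
\tag{6}
$$

$$
j(\alpha)=\frac1{\mathsf K^2\sin2\alpha},\qquad
\Lambda_i=\ln\frac{2\sqrt{r_0R}\,\sin2\alpha}{t}+c_i .
\tag{7}
$$

Using $d\mathsf K/dk=(\mathsf E-k'^2\mathsf K)/(kk'^2)$, one finds

$$
\frac{d\ln j}{d\alpha}=\frac{2\mathsf E/\mathsf K-1}{kk'}.
\tag{8}
$$

The ratio $\mathsf E/\mathsf K$ rises monotonically from 0 to 1 with $\alpha$. Thus $j$ has a single minimum, at

$$
\mathsf K=2\mathsf E,\qquad \alpha_*=24.645^\circ,\qquad S_*=0.4588,\qquad j_*=0.24488 .
\tag{9}
$$

This is the modulus of Euler's figure-eight elastica, with $k^2=0.82611$ and $\mathsf K=2.32105$.

Connecting the bow-tie to a junction and pads changes only the ends. Suppose it fills $r_0/2<r<2R$. The true potential differs from the ideal one by a bounded function with homogeneous boundary conditions. On separating variables, this difference is a sum of modes $r^\nu$ and $r^{-1-\nu}$. All of them have $\nu\ge\nu_1>0$, because the angular functions vanish on the metal. The relative correction to the field is then of order $(r/R)^{\nu_1}+(r_0/r)^{1+\nu_1}$. For $r_0\ge t$, it adds $O(1)$ to $J$ and $O(\ln(R/t))$ to $M_i$.

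Unequal or misaligned wedges are worse. Project the hemisphere stereographically onto the unit disk. For some $\alpha$, a conformal automorphism of the disk takes the four points $q=\pm e^{\pm i\alpha}$ to the four edges. If it sends $\zeta_0$ to the center, it multiplies each $\kappa^2$ by $|q-\zeta_0|^2/(1-|\zeta_0|^2)$. Summing over the edges multiplies $j(\alpha)$ by $(1+|\zeta_0|^2)/(1-|\zeta_0|^2)\ge1$.

## Force on the Metal Edges

For other shapes there is no formula for the field, but the force on the edges can still be computed. The method is that of the path-independent integrals of fracture mechanics [8].

Let $u$ be harmonic for $z>0$, constant on each piece of metal, and satisfy $u_z=0$ on the bare substrate. Denote its edge amplitude by $\kappa_u$. The Maxwell stress

$$T_{ij}=u_iu_j-\tfrac12\delta_{ij}|\nabla u|^2$$

has zero divergence. Take a horizontal unit vector $\mathbf e$ and a smooth weight $w$, and apply the divergence theorem to $wT\mathbf e$ in a region of $z>0$ bounded by vertical walls.

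The plane $z=0$ contributes nothing away from the edges, since either $u_z$ or $\mathbf e\cdot\nabla u$ vanishes there. Near an edge, let $\mathbf n$ be the horizontal normal pointing out of the metal. Equation (2) gives

$$\mathbf n\cdot T\hat{\boldsymbol\rho}=(\kappa_u^2/\rho)\left[\cos^2(\vartheta/2)-\tfrac12\cos\vartheta\right]=\kappa_u^2/(2\rho),$$

so a small half-tube carries a force $(\pi/2)\kappa_u^2\mathbf n$ per unit length. Corners of the pattern contribute nothing, because $u$ approaches its value on the metal as a positive power of distance. With $\boldsymbol\nu$ the outward normal of the walls,

$$
\pi\int w\,\kappa_u^2\,(\mathbf e\cdot\mathbf n)\,ds
=2\int_{\rm walls}w\,\mathbf e\cdot T\boldsymbol\nu\,dA-2\int\mathbf e\cdot T\,\nabla w\,d^3r .
\tag{10}
$$

On a wall where $u=0$, one has $2T\boldsymbol\nu=|\nabla u|^2\boldsymbol\nu$. On a wall with zero normal derivative, $2T\boldsymbol\nu=-|\nabla u|^2\boldsymbol\nu$.

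A first bound follows directly. Consider a finite planar device on a substrate half-space, symmetric under $y\to-y$, with any number of floating conductors. Suppose its two terminals cover the $x$ axis for $r_0<x<R$ and $-R<x<-r_0$ respectively. The potential is even in $z$, so Eq. (10) applies to $\phi$ in the region $y>0$, with $w=1$ and $\mathbf e=\hat{\mathbf y}$:

$$
\pi\int_{y>0}\kappa^2n_y\,ds=\int_{y=0,\,z>0}|\nabla\phi|^2\,dA .
$$

In this wall, each semicircle of radius $r_0<r<R$ joins the two terminals. By the Cauchy–Schwarz inequality it carries $\int|\nabla\phi|^2dl\ge V^2/(\pi r)$. Adding the two halves of the device gives

$$
J_{\rm device}\ \ge\ \frac2{\pi^2}\,N=0.2026\,N .
\tag{11}
$$

Here $J_{\rm device}$ counts all edges, including those of the pads. This bound has no end correction, and its coefficient is already 83% of $j_*$.

## Wires of Arbitrary Shape

The sharp coefficient is obtained by using the second mirror plane as well. Call a pattern *admissible* if, inside the shell:

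1. The metal is symmetric under $x\to-x$ and $y\to-y$, and its edges are piecewise smooth.
2. No metal touches $x=0$. The metal with $x>0$ belongs to the positive terminal, and that with $x<0$ to the negative terminal.
3. Each wire covers a neighborhood of its centerline $y=0$.

This includes every wire $|y|\le\bar r(|x|)$ with a positive, piecewise smooth half-width $\bar r$. It also allows side branches and holes off the axis. No limit is placed on width, slope or curvature. The junction, pads, ground plane and package lie outside the shell and need not be symmetric.

Equation (1) is now proved for all admissible patterns. Throughout this section $\alpha=\alpha_*$. It is enough to take $N>2$, since otherwise Eq. (1) holds with $N_0=2$.

### Reduction to one octant

For $z>0$, define

$$\bar\phi=\frac{\phi(x,y,z)+\epsilon_s\phi(x,y,-z)}{1+\epsilon_s}.$$

This function is harmonic, equals $\pm V/2$ on the metal, and has zero normal derivative on the bare substrate. It has the same edge amplitude as $\phi$, because $\phi(z)-\phi(-z)$ vanishes on the whole plane and is therefore smooth.

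Let $u$ be $2/V$ times the part of $\bar\phi$ that is odd in $x$ and even in $y$. In the octant $x,y,z>0$ of the shell, it is harmonic with $|u|\le1$. It vanishes on $x=0$ and has $u_y=0$ on $y=0$. On $z=0$ it obeys

$$
u_z\le0,\qquad(1-u)\,u_z=0,\qquad u=1\ \text{on the centerline}.
\tag{12}
$$

The inequality holds because $u$ takes its maximum on the metal.

The amplitude of $u$ is $\kappa_u=\sum\kappa/(2V)$, summed over four mirror-image edge points. Since $\sum\kappa^2\ge(\sum\kappa)^2/4$,

$$
J\ge\int_{x,y>0}\kappa_u^2\,ds .
$$

### Force balance

Write $\tau=\ln r$, with a dot for $d/d\tau$. Choose a smooth cutoff $\chi(\tau)$ supported inside the shell. It rises monotonically to 1 within the first unit of $\tau$ and falls monotonically within the last. The two ramps have a fixed shape, and $O(1)$ below denotes a bound that depends only on this shape.

In Eq. (10), take $w=\chi^2$ and $\mathbf e=(-k',k,0)$, which is the edge normal of the optimal bow-tie. The eigenvalues of $2T$ are $\pm|\nabla u|^2$, so

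$$
\pi\int w\kappa_u^2(\mathbf e\cdot\mathbf n)\,ds\ \ge\
k'\!\int_{x=0}\!w|\nabla u|^2dA+k\!\int_{y=0}\!w|\nabla u|^2dA-\int\psi|\nabla u|^2d^3r ,
\tag{13}
$$

where $\psi=|\nabla w|=2\chi|\dot\chi|/r$ is smooth. The left side is at most $\pi J$.

The last term can be reduced to an integral over a wall. The function $g=u-u^2/2$ satisfies $\nabla^2g=-|\nabla u|^2$. Its normal derivative vanishes on $y=0$, and also on $z=0$ by Eq. (12). Green's identity then gives

$$
\int\psi|\nabla u|^2d^3r=\int_{x=0}\psi\,u_x\,dA-\int g\,\nabla^2\psi\,d^3r
=\int_{x=0}\psi\,u_x\,dA+O(1).
\tag{14}
$$

The final step uses $|g|\le3/2$, together with the fact that $\nabla^2\psi$ is $O(r^{-3})$ on the ramps and zero elsewhere.

### Comparison with the bow-tie

On each wall $dA=r^2d\tau\,dl$, where $l$ is arc length on the unit sphere measured from the $z$ axis. Put $U=ru_x$ on $x=0$ and $W=\partial u/\partial l$ on $y=0$. Let $U_0$ and $W_0$ be the same quantities for $u_0$. Completing squares gives

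$$
k'\chi^2U^2-2\chi|\dot\chi|U\ \ge\ k'w\,[U_0^2+2U_0(U-U_0)]-2\chi|\dot\chi|U_0-\dot\chi^2/k' ,
$$

$$
r^2|\nabla u|^2\ \ge\ W_0^2+2W_0(W-W_0)\qquad\text{on }y=0 .
$$

The terms containing $\dot\chi$ integrate to $O(1)$. The terms linear in $u-u_0$ depend only on the radial integral

$$
h=\int w\,(u-u_0)\,d\tau ,
$$

which is a function on the unit sphere. Equations (13) and (14) become

$$
\pi\int w\kappa_u^2(\mathbf e\cdot\mathbf n)\,ds\ \ge\ Q\int w\,d\tau+2B-O(1),
\tag{15}
$$

where $Q=k'\int U_0^2\,dl+k\int W_0^2\,dl$ and $2B$ is the sum of the linear terms.

Both are easily written in the rectangle. By Eq. (5), $dl={\rm dn}(\eta,k')\,d\eta$ on the left side and $dl={\rm dn}\,\xi\,d\xi$ on the bottom. Using $\int_0^{\mathsf K}d\xi/{\rm dn}\,\xi=\pi/(2k')$ and its counterpart for modulus $k'$,

$$
Q=\frac\pi{2\mathsf K^2}\Big(\frac{k'}k+\frac k{k'}\Big)=\pi j_* ,
\tag{16}
$$

$$
\mathsf KB=\int_0^{\mathsf K'}\frac{k'\,h_\xi(0,\eta)}{{\rm dn}(\eta,k')}\,d\eta+\int_0^{\mathsf K}\frac{k\,h_\xi(\xi,0)}{{\rm dn}\,\xi}\,d\xi .
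\tag{17}
$$

### Sign of the linear term

It remains to show that $B\ge-O(1)$. Let $\Delta_S$ be the Laplacian on the sphere. Laplace's equation reads $\ddot u+\dot u+\Delta_Su=0$, and $\Delta_Su_0=0$. Integration by parts in $\tau$ gives

$$
\Delta_Sh=-\int(\ddot w-\dot w)\,u\,d\tau=O(1).
\tag{18}
$$

The boundary behavior of $h$ follows from Eq. (12) and is listed in Table I. In addition $h(\mathsf K,0)=0$, because $u=u_0=1$ on the centerline. These conditions hold wherever the edges of the actual wire lie.

The Appendix constructs a harmonic function $P$, smooth on the closed rectangle, with the properties in the last column. Its two inequalities rely on $\mathsf K=2\mathsf E$.

| side | $h$ | $P$ |
|---|---|---|
| left, $\xi=0$ | $h=0$ | $P=k'/{\rm dn}(\eta,k')$ |
| bottom, $\eta=0$ | $h_\eta=0$ | $P_\eta=\partial_\xi(k/{\rm dn}\,\xi)$ |
| right, $\xi=\mathsf K$ | $h\le0$ | $P=0,\quad P_\xi\ge0$ |
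| top, $\eta=\mathsf K'$ | $h_\eta\ge0$ | $P_\eta=0,\quad P\ge0$ |

**Table I. Boundary conditions** for the averaged difference $h$ and the auxiliary function $P$.

Green's identity applies to $h$ and $P$, since $h$ is continuous, has finite energy, and has an integrable normal derivative. The left side of the rectangle supplies the first integral in Eq. (17). The bottom supplies the second after an integration by parts, using $h(0,0)=h(\mathsf K,0)=0$. The result is

$$
\mathsf KB=\int_{\rm top}P\,h_\eta\,d\xi+\int_{\rm right}(-h)\,P_\xi\,d\eta-\int P\,\Delta_Sh\,d\Omega ,
\tag{19}
$$

where $d\Omega$ is solid angle. The first two terms are nonnegative by Table I, and the third is $O(1)$ by Eq. (18).

Since $\int w\,d\tau\ge N-2$, Eqs. (15), (16) and (19) give

$$
J\ \ge\ \int w\,\kappa_u^2\,(\mathbf e\cdot\mathbf n)\,ds\ \ge\ j_*\,(N-N_0).
\tag{20}
$$

This proves Eq. (1). A bow-tie of angle $\alpha_*$ has $J=j_*N+O(1)$, so the coefficient cannot be raised.

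## Minimum Surface Loss

To pass from $J$ to the full integrals $M_i$, the range of the edge law (2) must be controlled. Take $r_0\ge t$ and $N\ge1$, and fix $0<\lambda<1/2$. Call a pattern *smooth* if, within distance $\lambda r$ of each edge point with $r_0/2<r<2R$, the edge is a single curve. As a graph over its tangent, this curve must have second and third derivatives bounded by $(\lambda r)^{-1}$ and $(\lambda r)^{-2}$. Bow-ties, curved tapers and rounded necks qualify for small enough $\lambda$. Error terms in this section may depend on $\lambda$ and $c_i$.

For a harmonic function vanishing on a slit with a $C^{2,\gamma}$ edge, the remainder in the square-root expansion is controlled by the maximum of the function and the $C^{2,\gamma}$ norm of the edge (Theorems 3.1 and 3.3 of Ref. [9]). After rescaling by $\lambda r$, this gives on each interface

$$
|E|=\kappa/\sqrt\rho+O(V/r),\qquad\kappa=O(V/\sqrt r),
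$$

for $\rho<\lambda r/4$. Farther from the edges, $|E|=O(V/r)$.

Integration across an edge then yields $\kappa^2\ln(r/t)+O(V^2/r)$ per unit length. Each e-fold of radius contains $O(r)$ of edge, so

$$
M_i=\frac1{V^2}\int\kappa^2\ln(r/t)\,ds+O(N).
$$

Let $J(r')$ be the edge integral over the smaller shell $r'<r<R$. The main term equals

$$
J(r_0)\ln(r_0/t)+\int_{r_0}^RJ(r')\,\frac{dr'}{r'} .
$$

Applying Eq. (20) to every such shell shows that all smooth admissible wires obey

$$
M_i\ \ge\ j_*\ln\frac R{r_0}\,\ln\frac{\sqrt{r_0R}}t-O\!\Big(\ln\frac Rt\Big).
\tag{21}
$$

By Eq. (6), the bow-tie of angle $\alpha_*$ attains this value to the same accuracy. When $r_0$ is comparable to $t$, the minimum participation of the dominant interface is therefore

$$
p_{\rm MS}^{\min}=\frac{\epsilon_s^2}{\epsilon_{\rm MS}}\frac{t_{\rm MS}}L
\Big[\frac{j_*}2\ln^2\frac Rt+O\Big(\ln\frac Rt\Big)\Big],\qquad \frac{j_*}2=0.1224 .
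\tag{22}
$$

The MA and SA minima differ only in the prefactors of Eq. (4).

## Discussion

The flat-coax model of Ref. [4] corresponds to $j\simeq1/[2S\ln^2(4/S)]$. This is the small-angle limit of Eq. (7), since $\mathsf K\to\ln(4/\alpha)$. Table II shows that it is accurate to about 4% in its stated range. At $20^\circ$ it has already fallen below $j_*$, a rate that no admissible wire can sustain.

| $\alpha$ | $5^\circ$ | $10^\circ$ | $15^\circ$ | $20^\circ$ | $24.6^\circ$ | $30^\circ$ | $45^\circ$ |
|---|---|---|---|---|---|---|---|
| slope $S$ | 0.087 | 0.176 | 0.268 | 0.364 | 0.459 | 0.577 | 1 |
| exact $j$ | 0.392 | 0.294 | 0.261 | 0.248 | 0.245 | 0.248 | 0.291 |
| flat coax [4] | 0.391 | 0.291 | 0.255 | 0.239 | – | – | – |

**Table II. Edge integral per e-fold** of a linear taper.

As an example, take $S=0.4$, a half-width growing from $0.1$ to $20\,\mu$m, and $t=0.1\,\mu$m. Then $N=5.3$, $\Lambda_{\rm MS}=9.0$ and $M_{\rm MS}=11.7$. With $C=100$ fF, $t_{\rm MS}=2$ nm, $\epsilon_s=11.7$ and $\epsilon_{\rm MS}=9.8$, the taper contributes $p_{\rm MS}=2.9\times10^{-5}$ before end corrections.

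At finite size, the weak angle dependence of $\Lambda_i$ shifts the best bow-tie to

$$1-2\mathsf E/\mathsf K=\cos(2\alpha)/\Lambda_i .$$

For $\Lambda_i=9$ this gives $\alpha\simeq21^\circ$, with a loss 0.6% below that at $\alpha_*$. The slope 0.4 recommended in Ref. [4] is thus very close to the best linear taper for present devices.

Equation (20) limits what more elaborate shapes can achieve. A neck like that of Ref. [5] can lower $J$ below the optimal bow-tie value only by an amount that stays bounded as the wire lengthens. Repeating the neck at every scale cannot lower the rate $j_*$.

The factor $\mathbf e\cdot\mathbf n$ also puts a price on steps. If all edges are parallel to the axes, then $\mathbf e\cdot\mathbf n\le k$. The rate is then at least $j_*/k=0.269$, or 10% above the optimum, however fine the staircase.

These results have several limits. The constant $N_0$ has not been evaluated, so Eqs. (20)–(22) fix the leading growth but do not exclude modest gains at $N\approx5$. At such sizes Eq. (11) is the explicit floor. The sharp bound assumes two mirror symmetries and no third conductor inside the shell. Equation (21) also assumes that the edges have no structure much finer than their distance from the junction. Finally, the model is that of a thin film on a flat substrate, so deep trenches and suspended wires are not covered.

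## Summary

The surface loss of a linearly tapered junction wire was obtained in closed form for all angles. Its leading coefficient is smallest at $\mathsf K=2\mathsf E$. By bounding the edge fields with the force across the mirror planes, this taper was proved optimal to leading order among all admissible wire shapes.

For smooth wires, the remaining loss grows as the square of the logarithm of the length, with the coefficient in Eq. (22). Changing that coefficient requires leaving this class of planar designs.

## Appendix: Construction of the Auxiliary Function

Only standard identities for Jacobi functions are used [10]. Let $Z$ be the Jacobi zeta function. It is odd, with $dZ/d\zeta={\rm dn}^2\zeta-\mathsf E/\mathsf K$ and $Z(\mathsf K)=0$. For $\zeta=\xi+i\eta$, define

$$
P={\rm Im}\,\Phi,\qquad
\Phi(\zeta)=\frac{k+ik'\,{\rm cn}\,\zeta}{{\rm dn}\,\zeta}+\frac{i\,Z(\zeta-\mathsf K)}{kk'} .
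\tag{A1}
$$

In the closed rectangle, the only possible singularity is at the corner $\mathsf K+i\mathsf K'$.

Three of the conditions in Table I can be read off directly.

- On the bottom, ${\rm Re}\,\Phi=k/{\rm dn}\,\xi$. The Cauchy–Riemann equations give $P_\eta=\partial_\xi(k/{\rm dn}\,\xi)$.
- On the left, ${\rm dn}\,\zeta$ is real, ${\rm cn}\,\zeta/{\rm dn}\,\zeta=1/{\rm dn}(\eta,k')$, and $Z(\zeta-\mathsf K)$ is imaginary. Hence $P=k'/{\rm dn}(\eta,k')$.
- On the right, ${\rm dn}\,\zeta$ is real, while ${\rm cn}\,\zeta$ and $Z(\zeta-\mathsf K)$ are imaginary. Hence $P=0$.

For the remaining conditions, put $v=\mathsf K+i\mathsf K'-\zeta$. The shift formulas are

$$
{\rm cn}\,\zeta=\frac{-ik'}{k\,{\rm cn}\,v},\qquad
{\rm dn}\,\zeta=\frac{-ik'\,{\rm sn}\,v}{{\rm cn}\,v},\qquad
Z(\zeta-\mathsf K)=-Z(v)-\frac{{\rm cn}\,v\;{\rm dn}\,v}{{\rm sn}\,v}-\frac{i\pi}{2\mathsf K}.
$$

They give

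$$
P=\frac{{\rm Re}\,F(v)}{kk'},\qquad
F(v)=\frac{k'^2+k^2{\rm cn}\,v-{\rm cn}\,v\;{\rm dn}\,v}{{\rm sn}\,v}-Z(v).
\tag{A2}
$$

The numerator is $O(v^2)$, so $F$ is regular at $v=0$ with $F(0)=0$. Thus $P$ is smooth at the corner as well.

Differentiation gives

$$
\frac{dF}{dv}=G_k(v)+\frac{\mathsf E}{\mathsf K}-\frac12,\qquad
G_k(v)=\frac{1-{\rm dn}\,v\,(k^2+k'^2{\rm cn}\,v)}{{\rm sn}^2v}-\frac12 .
\tag{A3}
$$

At the optimal angle the constant vanishes, and $dF/dv=G_k$.

For every modulus, $G_k\ge0$ on $0<v\le K(k)$. To see this, note that $k^2+k'^2=1$, so the Cauchy–Schwarz inequality gives $k^2+k'^2{\rm cn}\,v\le(1-k'^2{\rm sn}^2v)^{1/2}$. The inequality of the arithmetic and geometric means then gives

$$
{\rm dn}\,v\,(k^2+k'^2{\rm cn}\,v)\le\sqrt{(1-k^2{\rm sn}^2v)(1-k'^2{\rm sn}^2v)}\le1-\tfrac12{\rm sn}^2v .
$$

On the top side $v$ is real. There $dF/dv$ is real and nonnegative, so $P_\eta=0$ and $P\ge0$.

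On the right side $v=i\beta$, with $0\le\beta\le\mathsf K'$. Jacobi's imaginary transformation gives

$$
G_k(i\beta)=\frac{{\rm dn}(\beta,k')\,[k'^2+k^2{\rm cn}(\beta,k')]-{\rm cn}^2(\beta,k')}{{\rm sn}^2(\beta,k')}-\frac12=-G_{k'}(\beta).
$$

Therefore $P_\xi=-G_k(i\beta)/(kk')=G_{k'}(\beta)/(kk')\ge0$, which completes Table I.

## References

[1] J. Wenner et al., Appl. Phys. Lett. **99**, 113513 (2011).

[2] C. Wang et al., Appl. Phys. Lett. **107**, 162601 (2015).

[3] C. E. Murray, J. M. Gambetta, D. T. McClure and M. Steffen, IEEE Trans. Microw. Theory Techn. **66**, 3724 (2018).

[4] J. M. Martinis, "Optimal design of a superconducting transmon qubit with tapered wiring," arXiv:2104.01544; npj Quantum Inf. **8**, 26 (2022).

[5] S. Eun, S. H. Park, K. Seo, K. Choi and S. Hahn, "Shape optimization of superconducting transmon qubit for low surface dielectric loss," arXiv:2211.14159.

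[6] J. Yaker and N. Dirnegger, "Surface participation of superconducting circuits from two capacitance calculations," arXiv:2612.38566.

[7] R. L. Carrel, IRE Trans. Antennas Propag. **6**, 197 (1958).

[8] J. D. Eshelby, Phil. Trans. R. Soc. A **244**, 87 (1951); J. R. Rice, J. Appl. Mech. **35**, 379 (1968).

[9] D. De Silva and O. Savin, "$C^\infty$ regularity of certain thin free boundaries," arXiv:1402.1098.

[10] *NIST Digital Library of Mathematical Functions*, Chapters 19 and 22.
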